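\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Brm}{\mathrm{B}}
\newcommand{\Lrm}{\mathrm{L}}
\newcommand{\Nrm}{\mathrm{N}}
\newcommand{\Zrm}{\mathrm{Z}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Leb}{\mathscr{L}}
\newcommand{\Mbf}{\mathbf{M}}
\newcommand{\Fo}{\mathbf{F}^{\circ}_{K}}
\newcommand{\pbf}{\mathbf{p}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\dd}{\;\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wkto}{\overset{*}{\rightharpoonup}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Traj}{\mathrm{Traj}^{\Lip}_{1+k,K}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
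\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of the Space-Time Connectivity Theorem]{A Short Proof of the Space-Time Connectivity Theorem for Normal Currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives an elementary proof of the Space-Time Connectivity Theorem of Bonicatto, Rindler and Turnbull. The connecting current is written down explicitly, by interpolating linearly in time between two cycles, and the small fillings that it requires are found by mollification and weak* compactness. No deformation theorem, polyhedral approximation or isoperimetric inequality is used. The argument needs no passage to a subsequence in the conclusion, bounds the slices with the optimal constant~$1$, and identifies the Lipschitz deformation distance with the homogeneous flat norm on every compact set.
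\end{abstract}

\maketitle

\section{Introduction}\label{s:Intro}

In a sufficiently regular compact set, boundaries of bounded mass which tend weakly* to zero have small fillings. For normal currents this goes back to Federer and Fleming~\cite{FF60} and Federer~\cite[3.2]{Fed74}. We take the name of the result from~\cite{BRT} and explain the notation in Section~\ref{s:Prelims}.

\begin{theorem*}[Normal Connectivity Theorem]
Suppose that $K \subset \R^d$ is a compact Lipschitz neighbourhood retract and that the currents $X_j \in \Brm_k(K)$ satisfy $\sup_j \Mbf(X_j) < \infty$ and $X_j \wkto 0$. Then $X_j = \partial R_j$ for some $R_j \in \Nrm_{k+1}(K)$ with $\Mbf(R_j) \to 0$.
\end{theorem*}

A filling of $T_1 - T_0$ records the region between the cycles $T_0$ and $T_1$, but not the order in which this region is crossed. The order matters for dislocations in crystals, and so the model of Hudson and Rindler~\cite{HR22} represents a moving cycle by a \emph{trajectory}, that is, a current $S$ in $[0,1] \times K$ with
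\[
  \partial S = \delta_1 \times T_1 - \delta_0 \times T_0.
\]
Two quantities have to be controlled: the \emph{variation} $\Var(S)$, which is the total area swept out, and the essential supremum $\|S\|_{\Lrm^\infty}$ of the masses of the time slices. Rindler~\cite[Theorem 5.1]{Rin23} proved a connectivity theorem for integral currents which controls both. Bonicatto, Rindler and Turnbull~\cite[Theorems 1.1 and 5.4]{BRT} then proved its counterpart for normal currents, which describe fields of dislocations.

We give a short proof of the latter result. Here is a condensed version; the complete statement is Theorem~\ref{tm:Main}.

\begin{theorem}[Space-Time Connectivity Theorem]\label{tm:Short}
Suppose that $K \subset \R^d$ is a compact Lipschitz neighbourhood retract and that the cycles $T_j, T \in \Zrm_k(K)$ satisfy $\sup_j \Mbf(T_j) < \infty$, $T_j \wkto T$, and $T - T_j \in \Brm_k(K)$ for large $j$. Then, for all large $j$, there is a Lipschitz trajectory $S_j$ in $[0,1] \times K$ from $T_j$ to $T$, and these trajectories satisfy
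\[
  \Var(S_j) \to 0, \qquad
  \limsup_{j \to \infty} \|S_j\|_{\Lrm^\infty} \leq \limsup_{j \to \infty} \Mbf(T_j).
\]
\end{theorem}

In~\cite{BRT} the conclusion holds along a subsequence, and the last inequality carries a constant $C = C(k,d,K)$. The proof there has three stages. Small fillings come from the flat convergence theorem of~\cite{FF60} and from Federer's linear isoperimetric inequality, which is derived from the deformation theorem. The fillings are turned into trajectories by polyhedral approximation and a space-time deformation theorem, whose estimates use the differentiability theory of Alberti and Marchese~\cite{AM16}. Finally, the slices are controlled by means of finite nets, a diagonal subsequence and a limit of concatenations. The later paper~\cite{BRT2} contains further approximation theorems for trajectories. Its Theorem~1.4 produces Lipschitz trajectories with given endpoints, but lets the support grow and gives no bound on the slices.

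Our proof uses the fact that normal currents, unlike integral currents, form a real vector space. It has two steps.

First, a filling $R$ of $T_1 - T_0$ gives a trajectory directly. We take the slice at time $t$ to be $(1-t)T_0 + tT_1$ and spread $R$ uniformly over the time interval (Proposition~\ref{pp:Interp}). The variation is then $\Mbf(R)$, and the slices are bounded by convexity of the mass. This replaces the second and third stages above. It also proves the Equality Theorem for every compact set (Theorem~\ref{tm:Equality}), whereas \cite[Theorem 5.3]{BRT} treats closures of $\mathrm{C}^0$ domains.

Second, the Normal Connectivity Theorem has a direct proof (Proposition~\ref{pp:Connect}). After rescaling, the fillings have bounded mass. Their weak* limit is a cycle, so it can be subtracted from them. The new fillings tend weakly* to zero, and mollification makes them small in mass.

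The ideas in both steps have precedents. For $k=0$, linear interpolation with a time-independent flux is familiar from the construction of Dacorogna and Moser~\cite{DM90} and from Beckmann's problem in optimal transport; see~\cite[Section 4.2]{San15}. For general $k$, the closest earlier work known to us is that of Bonicatto, Del Nin and Rindler~\cite[Theorem 6.1 and Proposition 6.4]{BDR}, who build space-time currents with prescribed slices as limits of piecewise constant evolutions. For a linear path no limit is needed, and the support is visible from the formula. The homotopy between a current and its mollification is classical (see~\cite[4.1.18]{Fed69}), and the rescaling argument is modelled on the usual compactness proof of the Poincar\'e inequality (see~\cite[Section 5.8.1]{Eva10}). Our proofs use no result of~\cite{BRT}. Beyond the basic calculus of currents, they rely only on the facts (A) and (B) below.

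\section{Preliminaries}\label{s:Prelims}

We fix the notation, which agrees with~\cite{BRT}, and then prove the Normal Connectivity Theorem.

\subsection{Currents}
Throughout, $d \geq 1$ and $k \geq 0$ are integers and $K \subset \R^d$ is compact. We write $\Dcal^k(\R^d)$ for the smooth compactly supported $k$-forms, and $\|\cdot\|$ for the mass norm of $k$-vectors and the comass norm of $k$-covectors. A $k$-current $T$ of finite mass is a $k$-vector-valued measure $\vec{T}\,\|T\|$. If $T = \xi\mu$ for a positive measure $\mu$, then $\|T\| = \|\xi\|\,\mu$ and $\Mbf(T) = \int \|\xi\| \dd\mu$. The convergence $T_j \wkto T$ means that $T_j(\omega) \to T(\omega)$ for every $\omega \in \Dcal^k(\R^d)$.

The space $\Nrm_k(K)$ of \textbf{normal} currents consists of the $k$-currents $T$ with $\supp T \subset K$ and $\Mbf(T) + \Mbf(\partial T) < \infty$. It contains the \textbf{cycles} $\Zrm_k(K) := \{T \in \Nrm_k(K) : \partial T = 0\}$ and the \textbf{boundaries} $\Brm_k(K) := \partial \Nrm_{k+1}(K)$. By convention, every $0$-current has zero boundary. The \textbf{homogeneous flat norm}
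\[
  \Fo(X) := \inf\{\Mbf(R) : R \in \Nrm_{k+1}(K),\ \partial R = X\}
\]
is finite exactly when $X \in \Brm_k(K)$.

We use the following two standard facts.
\begin{itemize}
\item[(A)] A sequence of currents with supports in $K$ and bounded mass has a weakly* convergent subsequence, whose limit is supported in $K$. Under weak* convergence, $\partial$ is continuous and $\Mbf$ is lower semicontinuous. (The first assertion is the Banach--Alaoglu theorem for measures, and the second is immediate from the definitions.)
\item[(B)] Let $f : \R^d \to \R^d$ be Lipschitz and let $T$ be a compactly supported normal $m$-current. Then the pushforward $f_*T$ is normal, and
\[
  \partial f_*T = f_*\partial T, \qquad \supp f_*T \subset f(\supp T), \qquad \Mbf(f_*T) \leq \Lip(f)^m\,\Mbf(T).
\]
If $f$ is the identity on $\supp T$, then $f_*T = T$. See~\cite[4.1.14, 4.1.15]{Fed69}.
\end{itemize}

\subsection{Small Fillings by Mollification}
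In this subsection $K$ is a \textbf{Lipschitz neighbourhood retract}, that is, some Lipschitz map from a neighbourhood of $K$ to $K$ fixes $K$ pointwise. Set $K_\eps := \{x : \dist(x,K) \leq \eps\}$. Extending the retraction, we obtain a Lipschitz map $r : \R^d \to \R^d$ and $\eps_0 > 0$ such that $r$ is the identity on $K$ and $r(K_{\eps_0}) \subset K$.

Let $\eta_\eps$ be a smooth probability density supported in $B(0,\eps)$. For a form $\omega$ and $z \in \R^d$, write $\omega^z := \omega(\,\cdot + z)$, and let $\iota_z\omega$ be the contraction of $\omega$ with $z$. The \textbf{mollification} of $Q \in \Nrm_{k+1}(K)$ is the current $Q_\eps(\omega) := \int \eta_\eps(z)\,Q(\omega^z) \dd z$. By Fubini's theorem,
\begin{equation}\label{Density}
  Q_\eps = q\,\Leb^d, \qquad \text{where} \quad q(y) = \int \eta_\eps(y-x)\,\vec{Q}(x) \dd\|Q\|(x).
\end{equation}

\begin{lemma}\label{lm:Mollify}
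For $Q \in \Nrm_{k+1}(K)$ and $\eps \in (0,\eps_0)$, we have
\[
  \Fo(\partial Q) \leq \Lip(r)^{k+1}\bigl(\Mbf(Q_\eps) + \eps\,\Mbf(\partial Q)\bigr).
\]
\end{lemma}

\begin{proof}
Put $X := \partial Q$ and define a $(k+1)$-current $H$ by
\[
  H(\omega) := \int \eta_\eps(z) \int_0^1 X(\iota_z\omega^{sz}) \dd s \dd z, \qquad \omega \in \Dcal^{k+1}(\R^d).
\]
Since $\|\iota_z\omega\| \leq |z|\,\|\omega\|$ pointwise, $\Mbf(H) \leq \eps\,\Mbf(X)$. Both $H$ and $Q_\eps$ are supported in $K_\eps$.

For $\varphi \in \Dcal^k(\R^d)$, Cartan's formula reads $\frac{\di}{\di s}\varphi^{sz} = \iota_z\di\varphi^{sz} + \di\iota_z\varphi^{sz}$. The last term is absent if $k=0$, and otherwise it is annihilated by the cycle $X$. Hence
\[
  \partial H(\varphi) = \int \eta_\eps(z)\bigl(X(\varphi^z) - X(\varphi)\bigr) \dd z = \partial Q_\eps(\varphi) - X(\varphi).
\]
Thus $Q_\eps - H$ belongs to $\Nrm_{k+1}(K_\eps)$ and has boundary $X$. By (B), the current $r_*(Q_\eps - H)$ belongs to $\Nrm_{k+1}(K)$, has boundary $r_*X = X$, and has mass at most $\Lip(r)^{k+1}(\Mbf(Q_\eps) + \eps\,\Mbf(X))$.
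\end{proof}

The next proposition restates the Normal Connectivity Theorem.

\begin{proposition}\label{pp:Connect}
If $X_j \in \Brm_k(K)$, $\sup_j \Mbf(X_j) < \infty$ and $X_j \wkto 0$, then $\Fo(X_j) \to 0$.
\end{proposition}

\begin{proof}
Suppose not. Along a subsequence, the finite numbers $\Fo(X_j)$ are bounded away from zero, so dividing $X_j$ by $\Fo(X_j)$ preserves all the hypotheses. We may therefore assume that $\Fo(X_j) = 1$ for every $j$.

Choose $R_j \in \Nrm_{k+1}(K)$ with $\partial R_j = X_j$ and $\Mbf(R_j) \leq 2$. By (A), a subsequence converges weakly* to a current $R$ with $\supp R \subset K$, $\Mbf(R) \leq 2$ and $\partial R = 0$. Along this subsequence, the currents $Q_j := R_j - R \in \Nrm_{k+1}(K)$ satisfy
\[
  \partial Q_j = X_j, \qquad \Mbf(Q_j) \leq 4, \qquad Q_j \wkto 0.
\]

Fix $\eps \in (0,\eps_0)$ and let $q_j$ be the density of $(Q_j)_\eps$ given by~\eqref{Density}. For each $y$, every component of $q_j(y)$ is the value of $Q_j$ on a fixed test form, so $q_j(y) \to 0$. Moreover, $\|q_j\| \leq 4\sup\eta_\eps$, and $q_j$ vanishes outside $K_\eps$. By dominated convergence, $\Mbf((Q_j)_\eps) \to 0$. Applying Lemma~\ref{lm:Mollify} to $Q_j$ and letting $j \to \infty$, we get
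\[
  1 \leq \eps\,\Lip(r)^{k+1}\sup_j \Mbf(X_j).
\]
This is false for small $\eps$.
\end{proof}

\begin{remark}
Proposition~\ref{pp:Connect} excludes sequences with $\Fo(X_j) = 1$ and $\Mbf(X_j) \to 0$. Federer's linear isoperimetric inequality, $\Fo \leq C\,\Mbf$ on $\Brm_k(K)$, therefore follows as a by-product.
\end{remark}

\section{Space-Time Trajectories}\label{s:Traj}

In this section $K \subset \R^d$ is an arbitrary compact set.

\subsection{Slices and Variation}
Points of $\R^{1+d}$ are written $(t,x)$, the unit vector in the time direction is $e_0$, and $\pbf(t,x) := x$. The letter $\pbf$ also denotes the induced map on multivectors. Each $\omega \in \Dcal^m(\R^{1+d})$ splits uniquely as
\begin{equation}\label{Split}
  \omega = \di t \wedge \alpha_t + \beta_t,
\end{equation}
where $\alpha_t \in \Dcal^{m-1}(\R^d)$ and $\beta_t \in \Dcal^m(\R^d)$ depend smoothly on $t$, and $\alpha_t$ is absent if $m=0$. For an $m$-current $T$ in $\R^d$, we have $(\delta_t \times T)(\omega) = T(\beta_t)$.

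Let $S \in \Nrm_{1+k}([0,1] \times K)$. Its \textbf{slice} at time $t$ is given, whenever the limit exists, by
\[
  S|_t(\omega) := \lim_{h \downarrow 0} \frac{1}{2h} \int_{[t-h,t+h] \times \R^d} \langle \vec{S}, \di t \wedge \omega \rangle \dd\|S\|, \qquad \omega \in \Dcal^k(\R^{1+d}),
\]
and we put $S(t) := \pbf_*(S|_t)$. The \textbf{variation} on a Borel set $I \subset [0,1]$ and the \textbf{$\Lrm^\infty$ norm} are
\[
  \Var(S;I) := \int_{I \times \R^d} \|\pbf\vec{S}\| \dd\|S\|, \qquad
  \|S\|_{\Lrm^\infty} := \esssup_{t \in [0,1]} \Mbf(S(t)),
\]
and $\Var(S) := \Var(S;[0,1])$.

For $T_0, T_1 \in \Zrm_k(K)$, the set $\Traj(T_0,T_1)$ of \textbf{Lipschitz trajectories} from $T_0$ to $T_1$ consists of those $S \in \Nrm_{1+k}([0,1] \times K)$ such that
\begin{itemize}
\item[(T1)] $\partial S = \delta_1 \times T_1 - \delta_0 \times T_0$;
\item[(T2)] $\|S\|(\{0,1\} \times \R^d) = 0$;
\item[(T3)] $t \mapsto \Var(S;(0,t))$ is Lipschitz on $(0,1)$;
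\item[(T4)] $\|S\|_{\Lrm^\infty} < \infty$.
\end{itemize}
The class $\Nrm^{\Lip}_{1+k}([0,1] \times K)$ of~\cite[Section 3.2]{BRT} is defined by (T2)--(T4) together with the analogues of (T3) and (T4) for $\partial S$. These analogues are automatic under (T1), because $\partial S$ then vanishes on $(0,1) \times \R^d$. Our Lipschitz trajectories are thus exactly those of~\cite{BRT}.

\subsection{Linear Interpolation}
The following construction supplies all the trajectories that we need.

\begin{proposition}\label{pp:Interp}
Let $T_0, T_1 \in \Zrm_k(K)$ and $R \in \Nrm_{k+1}(K)$ satisfy $\partial R = T_1 - T_0$. Then there is $S \in \Traj(T_0,T_1)$ with
\[
  \Var(S) = \Mbf(R), \qquad \|S\|_{\Lrm^\infty} = \max\{\Mbf(T_0),\Mbf(T_1)\}.
\]
\end{proposition}

\begin{proof}
Put $T_t := (1-t)T_0 + tT_1$. For a $(1+k)$-form split as in~\eqref{Split}, define
\begin{equation}\label{Formula}
  S(\di t \wedge \alpha_t + \beta_t) := \int_0^1 \bigl(T_t(\alpha_t) + R(\beta_t)\bigr) \dd t.
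\end{equation}

\emph{Boundary.} Let $\omega = \di t \wedge \alpha_t + \beta_t$ now be a $k$-form. Then $\di\omega = \di t \wedge (\dot\beta_t - \di_x\alpha_t) + \di_x\beta_t$, where the dot is the time derivative and $\di_x$ is the exterior derivative in $\R^d$. As $\partial T_t = 0$ and $\partial R = T_1 - T_0$,
\[
  \partial S(\omega) = \int_0^1 \bigl(T_t(\dot\beta_t) + (T_1 - T_0)(\beta_t)\bigr) \dd t
  = \int_0^1 \frac{\di}{\di t}\bigl[T_t(\beta_t)\bigr] \dd t = T_1(\beta_1) - T_0(\beta_0).
\]
This is (T1).

\emph{Variation.} Let $\lambda$ be Lebesgue measure on $[0,1]$ and let $\mu := \|T_0\| + \|T_1\| + \|R\|$. Write $T_0 = \tau_0\mu$, $T_1 = \tau_1\mu$ and $R = \rho\mu$. Then~\eqref{Formula} says that
\[
  S = \xi\,(\lambda \times \mu), \qquad \text{where} \quad \xi(t,x) := e_0 \wedge \bigl((1-t)\tau_0(x) + t\tau_1(x)\bigr) + \rho(x).
\]
Hence $S$ has finite mass, is supported in $[0,1] \times K$, and satisfies (T2). By (T1), it is normal. Since $\pbf\xi = \rho$, every Borel set $I \subset [0,1]$ satisfies
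\[
  \Var(S;I) = \int_{I \times \R^d} \|\rho(x)\| \dd(\lambda \times \mu)(t,x) = \lambda(I)\,\Mbf(R).
\]
This gives (T3) and $\Var(S) = \Mbf(R)$.

\emph{Slices.} For a $k$-form $\omega$ as above, $\di t \wedge \omega = \di t \wedge \beta_t$. So, for every $t \in (0,1)$,
\[
  S|_t(\omega) = \lim_{h \downarrow 0} \frac{1}{2h} \int_{t-h}^{t+h} T_s(\beta_s) \dd s = T_t(\beta_t).
\]
Thus $S|_t = \delta_t \times T_t$ and $S(t) = T_t$. The function $t \mapsto \Mbf(T_t)$ is continuous and convex on $[0,1]$, so its essential supremum is $\max\{\Mbf(T_0),\Mbf(T_1)\}$. In particular, (T4) holds.
\end{proof}

\section{The Lipschitz Deformation Distance}\label{s:Dist}

As in~\cite[Section 5]{BRT}, the \textbf{Lipschitz deformation distance} of $T_0, T_1 \in \Zrm_k(K)$ is
\[
  \di_K(T_0,T_1) := \inf\{\Var(S) : S \in \Traj(T_0,T_1)\} \in [0,\infty].
\]

\subsection{The Equality Theorem}
No regularity of $K$ is needed to compute this distance.

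\begin{theorem}[Equality Theorem]\label{tm:Equality}
For every compact $K \subset \R^d$ and all $T_0, T_1 \in \Zrm_k(K)$,
\[
  \di_K(T_0,T_1) = \Fo(T_1 - T_0).
\]
\end{theorem}

\begin{proof}
Proposition~\ref{pp:Interp} gives $\di_K(T_0,T_1) \leq \Fo(T_1 - T_0)$. For the converse we project, as in~\cite{BRT}. If $S \in \Traj(T_0,T_1)$, then $\pbf_*S \in \Nrm_{k+1}(K)$ has boundary $T_1 - T_0$. Moreover,
\[
  \pbf_*S(\omega) = \int \langle \pbf\vec{S}(t,x), \omega(x) \rangle \dd\|S\|(t,x) \leq \Var(S)\,\sup\|\omega\|
\]
for $\omega \in \Dcal^{k+1}(\R^d)$. Hence $\Fo(T_1 - T_0) \leq \Mbf(\pbf_*S) \leq \Var(S)$.
\end{proof}

\subsection{The Space-Time Connectivity Theorem}
We can now prove the main result. It contains Theorem~\ref{tm:Short} and all the assertions of~\cite[Theorem 5.4]{BRT}.

\begin{theorem}[Space-Time Connectivity Theorem]\label{tm:Main}
Suppose that $K \subset \R^d$ is a compact Lipschitz neighbourhood retract and that $T_j, T \in \Zrm_k(K)$ with $\sup_j \Mbf(T_j) < \infty$. The following are equivalent:
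\begin{itemize}
\item[(i)] $\di_K(T_j,T) \to 0$;
\item[(ii)] $T_j \wkto T$, and $T - T_j \in \Brm_k(K)$ for all large $j$.
\end{itemize}
When they hold, there are trajectories $S_j \in \Traj(T_j,T)$, defined for all large $j$, with
\[
  \Var(S_j) \to 0, \qquad \|S_j\|_{\Lrm^\infty} = \max\{\Mbf(T_j),\Mbf(T)\},
\]
and consequently
\begin{equation}\label{Limsup}
  \limsup_{j \to \infty} \|S_j\|_{\Lrm^\infty} \leq \limsup_{j \to \infty} \Mbf(T_j).
\end{equation}
\end{theorem}

\begin{proof}
By Theorem~\ref{tm:Equality}, (i) holds if and only if, for all large $j$, there are $R_j \in \Nrm_{k+1}(K)$ with
\begin{equation}\label{Fillings}
  \partial R_j = T - T_j, \qquad \Mbf(R_j) \to 0.
\end{equation}
If such $R_j$ exist, then $T - T_j \in \Brm_k(K)$ and $(T - T_j)(\omega) = R_j(\di\omega) \to 0$ for each $\omega \in \Dcal^k(\R^d)$, which is (ii). Conversely, (ii) implies~\eqref{Fillings} by Proposition~\ref{pp:Connect}, applied to $X_j := T - T_j$.

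Given~\eqref{Fillings}, Proposition~\ref{pp:Interp} provides $S_j \in \Traj(T_j,T)$ with $\Var(S_j) = \Mbf(R_j) \to 0$ and $\|S_j\|_{\Lrm^\infty} = \max\{\Mbf(T_j),\Mbf(T)\}$. Since $\Mbf(T) \leq \liminf_j \Mbf(T_j)$ by (A), we obtain~\eqref{Limsup}.
\end{proof}

\begin{remark}
The constant $1$ in~\eqref{Limsup} is optimal, since by~\cite[Lemma 4.1]{BRT} the $\Lrm^\infty$ norm of a Lipschitz trajectory is at least the mass of either endpoint.

The trajectory~\eqref{Formula} changes the multiplicities of $T_0$ and $T_1$ rather than moving their supports, and it is in general not integral even when $T_0$, $T_1$ and $R$ are. The argument is therefore specific to normal currents. It does not reprove Rindler's theorem for integral currents, or the Dynamical Deformation Theorem of~\cite{BRT}, which it bypasses.
\end{remark}

\end{document}
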